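# A one-identity proof of the feedback-tree characterization of switched stabilizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves Lima, Della Rossa and Girard proved that a discrete-time switched linear system is feedback stabilizable under arbitrary switching if and only if its feedback-tree linear matrix inequalities (LMIs) are feasible at some order. Their necessity proof uses a robustness theorem and an inductive perturbation of trajectories. We replace both by an explicit solution of the LMIs, verified by one matrix identity. The robustness theorem then follows as a corollary. We also prove the conjectured necessity of the De Bruijn LMIs and determine the exact worst-case accuracy of the feedback-tree hierarchy.

## 1. The theorem and its background

Consider the system

$$x(k+1)=A_{\sigma(k)}x(k)+B_{\sigma(k)}u(k),$$

where $A_i\in\mathbb R^{n\times n}$, $B_i\in\mathbb R^{n\times m}$, and the modes $\sigma(k)\in\{1,\dots,M\}$ are arbitrary. We write $|x|$ for the Euclidean norm and $\|X\|$ for the spectral norm.

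The system is **stabilizable** if there are maps $\Phi_i:\mathbb R^n\to\mathbb R^m$ and constants $C>0$, $\gamma\in(0,1)$ such that the feedback $u(k)=\Phi_{\sigma(k)}(x(k))$ gives

$$|x(k)|\le C\gamma^k|x(0)|\qquad\text{for all }x(0),\ \sigma,\ k. \tag{1}$$

No continuity or homogeneity of the $\Phi_i$ is assumed.

For a word $w$ in the modes, $|w|$ is its length and $wi$ is $w$ followed by $i$. The empty word is $\varnothing$. The **feedback tree** of order $T\ge0$ has as nodes the words of length at most $T$. Its successor map is

$$\tau(w,i)=\begin{cases}wi,&|w|<T,\\ \varnothing,&|w|=T.\end{cases}$$

For symmetric $n\times n$ matrices $Q,R$ and an $m\times n$ matrix $Y$, put

$$L_i(Q,Y,R)=\begin{bmatrix}Q&(A_iQ+B_iY)^\top\\ A_iQ+B_iY&R\end{bmatrix}.$$

The feedback-tree LMIs, in the unknowns $Q_w$ and $Y_{w,i}$, are

$$L_i\big(Q_w,\,Y_{w,i},\,Q_{\tau(w,i)}\big)\succ0\qquad(|w|\le T,\ 1\le i\le M). \tag{$\mathrm F_T$}$$

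These definitions describe the **mode-dependent** setting. In the **mode-independent** setting, $\Phi_i$ and $Y_{w,i}$ are required not to depend on $i$. All results below hold in both settings.

> **Theorem 1** ([1, Theorem 2]). The system is stabilizable if and only if $(\mathrm F_T)$ is feasible for some $T$.

In [1], the two stabilizability notions are called DFS and IFS, and $Q,Y$ are written $\bar P,\bar K$.

### Previous work

Sufficiency is due to Della Rossa, Alves Lima, M. Jungers and R. M. Jungers [2]. It uses the minimum-of-quadratics construction from the theory of path-complete Lyapunov functions [8].

To my knowledge, the only previous proof of necessity is the one in [1]. It has three stages.

1. Replace the given feedback by one that tolerates disturbances. This robustness theorem [1, Theorem 1] is quoted from the theory of polyhedral Lyapunov functions [4, 5]. A later proof [3] uses an infinite-horizon value function and dynamic programming.
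2. Follow the trajectories of the $n$ basis vectors, collected in matrices $X_w$. At each step, add a perturbation that makes $X_w$ invertible, satisfies an orthogonality condition, and stays within the robustness margin.
3. Define gains using $X_w^{-1}$, and rescale the matrices $(X_wX_w^\top)^{-1}$ to obtain strict inequalities.

### What is new

The main contribution is the necessity proof in Section 2. It keeps from [1] the idea of following the basis vectors and forming $X_wX_w^\top$. However, it works directly with the given feedback and its unperturbed trajectories. It needs no robustness theorem, converse Lyapunov function, rank condition or inverse of $X_w$.

Section 2 is the whole proof of Theorem 1. The later sections contain additional results:

- Section 3 recovers the robustness theorem and the main theorem of [3]. It also proves the De Bruijn conjecture of [2], which [1] leaves open.
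- Section 4 shows that order $T$ approximates the optimal decay rate within the factor $n^{1/(2T+2)}$, and that this factor is sharp for feedback trees.

## 2. Proof of Theorem 1

### Necessity

Let the $\Phi_i$ satisfy (1). Applying $\Phi_i$ to matrices column by column, define

$$X_\varnothing=I,\qquad U_{w,i}=\Phi_i(X_w),\qquad X_{wi}=A_iX_w+B_iU_{w,i}.$$

The $j$th column of $X_w$ is the closed-loop state reached from the basis vector $e_j$ under the modes $w$. By (1), we can choose $T$ such that $\|X_w\|<1$ whenever $|w|=T+1$.

Fix $c>\max_i\|A_i\|^2$ and set

$$\boxed{\,Q_w=X_wX_w^\top+\delta c^{|w|}I,\qquad Y_{w,i}=U_{w,i}X_w^\top,\,} \tag{2}$$

where $\delta>0$ is small enough that $Q_w\preceq I$ for the finitely many words of length $T+1$. Since $A_iQ_w+B_iY_{w,i}=X_{wi}X_w^\top+\delta c^{|w|}A_i$, we have

$$L_i(Q_w,Y_{w,i},Q_{wi})=\begin{bmatrix}X_w\\X_{wi}\end{bmatrix}\begin{bmatrix}X_w\\X_{wi}\end{bmatrix}^{\top}+\delta c^{|w|}\begin{bmatrix}I&A_i^\top\\A_i&cI\end{bmatrix}. \tag{3}$$

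The first term is positive semidefinite. The second is positive definite, because $cI\succ A_iA_i^\top$. This gives $(\mathrm F_T)$ for $|w|<T$.

For $|w|=T$ we have $Q_{wi}\preceq I\preceq Q_\varnothing$. Replacing the lower right block $Q_{wi}$ by $Q_\varnothing$ therefore preserves positive definiteness, which gives the remaining inequalities.

If $\Phi_i$ does not depend on $i$, neither does $Y_{w,i}$. ∎

### Sufficiency

We include the argument of [2] for completeness. Take a solution of $(\mathrm F_T)$. Each $Q_w$ is a diagonal block of a positive definite matrix, so we may define

$$K_{w,i}=Y_{w,i}Q_w^{-1},\qquad |x|_w=(x^\top Q_w^{-1}x)^{1/2}.$$

Take the Schur complement of the lower right block in $(\mathrm F_T)$, and multiply on both sides by $Q_w^{-1}$. This gives

$$(A_i+B_iK_{w,i})^\top Q_{\tau(w,i)}^{-1}(A_i+B_iK_{w,i})\prec Q_w^{-1}.$$

These are finitely many strict inequalities. Hence there is $\theta\in(0,1)$ with

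$$|(A_i+B_iK_{w,i})x|_{\tau(w,i)}\le\theta|x|_w\qquad\text{for all }x,w,i. \tag{4}$$

Let $V(x)=\min_w|x|_w$, and let $\kappa(x)$ be the first minimizing node in a fixed ordering. Put $\Phi_i(x)=K_{\kappa(x),i}\,x$. Applying (4) with $w=\kappa(x)$ gives

$$V(A_ix+B_i\Phi_i(x))\le\theta V(x). \tag{5}$$

Choose $a,b>0$ such that $a|x|\le|x|_w\le b|x|$ for all $w$ and $x$. Then (5) gives (1) with $C=b/a$ and $\gamma=\theta$.

If $Y_{w,i}$ does not depend on $i$, neither does $\Phi_i$. ∎

**Why robustness is not needed.** The proof in [1] asks for a gain that reproduces the feedback exactly, in the sense that $K_{w,i}X_w=U_{w,i}$. Such a gain may not exist when $X_w$ is singular, so the trajectories have to be perturbed. The LMIs do not require exact reproduction. Formula (2) gives the regularized least-squares fit

$$K_{w,i}=U_{w,i}X_w^\top\big(X_wX_w^\top+\delta c^{|w|}I\big)^{-1},$$

which always exists, and (3) shows that it suffices.

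## 3. Consequences

### Weaker hypotheses

The verification of (2) used only the relations

$$X_\varnothing X_\varnothing^\top=I,\qquad X_{wi}=A_iX_w+B_iU_{w,i},\qquad \|X_w\|<1\ \text{ for }|w|=T+1. \tag{6}$$

Thus **any matrices satisfying (6), with any number of columns, yield a solution of $(\mathrm F_T)$.** In the mode-independent setting, $U_{w,i}$ must not depend on $i$.

In particular, it is enough to have a causal controller whose trajectories from $e_1,\dots,e_n$ tend to zero uniformly in $\sigma$. Take as the $j$th column of $U_{w,i}$ the input that it applies in the run from $e_j$, after the modes $w$, when the current mode is $i$. Then (6) holds for every sufficiently large $T$.

This covers uniform asymptotic stabilizability, which is the notion used in [2]. It also covers controllers that remember all past states and modes. By sufficiency, any such controller can be replaced by a static feedback, which is the main theorem of [3].

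### Robustness

The feedback constructed in Section 2 is homogeneous of degree one, and $V$ is $b$-Lipschitz. For disturbances with $|d|,|d'|\le\eta|x|$, inequality (5) gives

$$V\big(A_i(x+d)+B_i\Phi_i(x+d)+d'\big)\le\theta V(x+d)+b\eta|x|\le\Big(\theta+\frac{2b\eta}{a}\Big)V(x).$$

The last factor is less than $1$ for small $\eta>0$. So every stabilizable system has a homogeneous feedback that stabilizes it robustly and exponentially. This is [1, Theorem 1], the starting point of the earlier proof.

### The De Bruijn conjecture

The De Bruijn graph of order $T$ has as nodes the words of length exactly $T$. The successor $\beta(w,i)$ consists of the last $T$ letters of $wi$. The corresponding LMIs are

$$L_i\big(\widehat Q_w,\,\widehat Y_{w,i},\,\widehat Q_{\beta(w,i)}\big)\succ0\qquad(|w|=T,\ 1\le i\le M). \tag{$\mathrm D_T$}$$

LMIs of this type characterize stabilizability by linear feedback depending on finitely many recent modes [6, 7]. In the mode-independent setting, [2] conjectures that they are feasible at some order for every stabilizable system (Conjecture 1 in the arXiv version).

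> **Theorem 2.** If $(\mathrm F_T)$ is feasible, then so is $(\mathrm D_T)$, with the same $T$. Consequently, the system is stabilizable if and only if $(\mathrm D_T)$ is feasible for some $T$.

*Proof.* For $|w|=T$, let $\operatorname{Suf}(w)$ be the set of its $T+1$ suffixes, including $\varnothing$ and $w$. Given a solution of $(\mathrm F_T)$, set

$$\widehat Q_w=\sum_{v\in \operatorname{Suf}(w)}Q_v,\qquad \widehat Y_{w,i}=\sum_{v\in \operatorname{Suf}(w)}Y_{v,i}.$$

The map $v\mapsto\tau(v,i)$ sends $w$ to $\varnothing$. It sends the shorter suffixes of $w$ to the nonempty suffixes of $\beta(w,i)$, one of each length. So it is a bijection from $\operatorname{Suf}(w)$ to $\operatorname{Suf}(\beta(w,i))$. By linearity of $L_i$,

$$L_i\big(\widehat Q_w,\widehat Y_{w,i},\widehat Q_{\beta(w,i)}\big)=\sum_{v\in \operatorname{Suf}(w)}L_i\big(Q_v,Y_{v,i},Q_{\tau(v,i)}\big)\succ0.$$

Mode independence is preserved. Together with Theorem 1, this proves necessity. The sufficiency proof in Section 2 applies verbatim with $\beta$ in place of $\tau$. ∎

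Adding inequalities along edges with the same label is the "sum lift" idea of [9], applied here to the synthesis variables.

By (4) for the De Bruijn graph, every stabilizable system is therefore stabilized by a time-invariant linear law $u(k)=K_{w(k),\sigma(k)}x(k)$. Here $w(k)$ lists the previous $T$ modes, padded arbitrarily at the start. In the mode-independent setting, the gain depends on $w(k)$ alone.

## 4. The exact accuracy of order $T$

Call $\gamma>0$ **attainable** if (1) holds for some feedback and some $C$, now allowing $\gamma\ge1$. Let $\gamma_*$ be the infimum of the attainable rates. Let $\gamma_T^{\mathrm F}$ and $\gamma_T^{\mathrm D}$ be the infima of those $\gamma>0$ for which $(\mathrm F_T)$ and $(\mathrm D_T)$, respectively, are feasible for the pairs $(A_i/\gamma,B_i/\gamma)$.

> **Theorem 3.** For every $T\ge0$,
> $$\gamma_*\le\gamma_T^{\mathrm D}\le\gamma_T^{\mathrm F}\le n^{1/(2T+2)}\gamma_*.$$
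> For every $n$, there is a system with $\gamma_*=1$ for which the last inequality is an equality for all $T$.

For systems without inputs, such bounds are known for the joint spectral radius [8, 10]. As in that theory, we use John's theorem, in the following form.

**John's theorem** [11]. *For every norm $\nu$ on $\mathbb R^n$, there are an invertible matrix $S$ and vectors $z_1,\dots,z_N$ such that*

$$|Sx|\le\nu(x)\ \text{ for all }x,\qquad \sum_j(Sz_j)(Sz_j)^\top=I,\qquad \sum_j\nu(z_j)^2=n.$$

Here $S$ maps the least-volume ellipsoid containing the unit ball of $\nu$ onto the Euclidean ball. The $Sz_j$ are contact points, multiplied by the square roots of their weights.

*Proof of Theorem 3.* If $(\mathrm D_T)$ is feasible for the scaled pairs, then (5) and the homogeneity of $V$ give $V(A_ix+B_i\Phi_i(x))\le\gamma V(x)$. So $\gamma$ is attainable, which proves the first inequality. The second follows from Theorem 2.

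For the third, fix an attainable rate $\alpha$ and any $\gamma>n^{1/(2T+2)}\alpha$. A *plan from $x$* is a family of vectors $p=(x_w,u_{w,i})$, indexed by all words and modes, such that

$$x_\varnothing=x,\qquad x_{wi}=A_ix_w+B_iu_{w,i}.$$

In the mode-independent setting, we require $u_{w,i}$ not to depend on $i$. Adapting the value function of [3], define

$$J(p)=\sup_w\alpha^{-|w|}|x_w|,\qquad \nu(x)=\inf\{J(p):p\text{ is a plan from }x\}.$$

Since $\alpha$ is attainable, $|x|\le\nu(x)\le C|x|$. Plans can be added and multiplied by scalars, so $\nu$ is a norm. The part of $p$ that follows a word $w$ is a plan from $x_w$, and therefore

$$\nu(x_w)\le\alpha^{|w|}J(p). \tag{7}$$

Apply John's theorem to $\nu$. Since $\sum_j\nu(z_j)^2=n<(\gamma/\alpha)^{2T+2}$, there are plans $p^j=(x^j_w,u^j_{w,i})$ from $z_j$ with $\sum_jJ(p^j)^2<(\gamma/\alpha)^{2T+2}$. Set

$$X_w=\gamma^{-|w|}S\,[x_w^1\ \cdots\ x_w^N],\qquad U_{w,i}=\gamma^{-|w|}[u_{w,i}^1\ \cdots\ u_{w,i}^N].$$

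These matrices satisfy the first two relations in (6) for the pairs $(SA_iS^{-1}/\gamma,\ SB_i/\gamma)$. For $|w|=T+1$, inequality (7) gives the third:

$$\|X_w\|^2\le\gamma^{-2T-2}\sum_j|Sx_w^j|^2\le(\alpha/\gamma)^{2T+2}\sum_jJ(p^j)^2<1.$$

Hence $(\mathrm F_T)$ is feasible for these pairs. The substitution $Q\mapsto S^{-1}QS^{-\top}$, $Y\mapsto YS^{-\top}$ gives a solution for $(A_i/\gamma,B_i/\gamma)$. Taking infima over $\gamma$ and $\alpha$ proves the third inequality.

*Sharpness.* Take one mode for each pair $(j,s)$ with $1\le j\le n$ and $s\in\{-1,1\}^n$, and put

$$A_{(j,s)}=e_js^\top,\qquad B_{(j,s)}=0.$$

No mode increases the $\ell^1$ norm, and $A_{(j,\mathbf 1)}$ fixes $e_j$, where $\mathbf 1$ is the all-ones vector. Thus $\gamma_*=1$.

Suppose $(\mathrm F_T)$ is feasible at scale $\gamma$, and write $Q=Q_\varnothing$. The mode $(j,s)$, followed by $T$ copies of $(j,\mathbf 1)$, leads from the root back to the root. The corresponding matrix product is $e_js^\top$. Iterating (4) along this path gives

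$$|e_js^\top x|_\varnothing\le\gamma^{T+1}|x|_\varnothing.$$

With $x=Qs$, this becomes $(s^\top Qs)(Q^{-1})_{jj}\le\gamma^{2T+2}$. Average over $s$ and $j$, and apply Cauchy–Schwarz to the eigenvalues of $Q$:

$$\gamma^{2T+2}\ge\frac{\operatorname{tr}Q\cdot\operatorname{tr}Q^{-1}}{n}\ge n.$$

Together with the upper bound, this gives $\gamma_T^{\mathrm F}=n^{1/(2T+2)}$. ∎

In the second numerical example of [1], the De Bruijn bounds are better than the feedback-tree bounds of the same order. Theorem 3 shows that they can never be worse.

## References

[1] T. Alves Lima, M. Della Rossa, A. Girard. Feedback stabilization of switched systems under arbitrary switching: A convex characterization. arXiv:2506.03759, 2025.

[2] M. Della Rossa, T. Alves Lima, M. Jungers, R. M. Jungers. Graph-based conditions for feedback stabilization of switched and LPV systems. *Automatica* 160 (2024), 111427. arXiv:2306.11548.

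[3] T. Alves Lima, M. Della Rossa, A. Girard. Feedback stabilization of switched systems: Memory is not needed. arXiv:2605.19709, 2026.

[4] F. Blanchini. Ultimate boundedness control for uncertain discrete-time systems via set-induced Lyapunov functions. *IEEE Trans. Automat. Control* 39 (1994), 428–433.

[5] F. Blanchini, S. Miani, C. Savorgnan. Stability results for linear parameter varying and switching systems. *Automatica* 43 (2007), 1817–1823.

[6] J.-W. Lee, G. E. Dullerud. Uniform stabilization of discrete-time switched and Markovian jump linear systems. *Automatica* 42 (2006), 205–218.

[7] J.-W. Lee, P. P. Khargonekar. Detectability and stabilizability of discrete-time switched linear systems. *IEEE Trans. Automat. Control* 54 (2009), 424–437.

[8] A. A. Ahmadi, R. M. Jungers, P. A. Parrilo, M. Roozbehani. Joint spectral radius and path-complete graph Lyapunov functions. *SIAM J. Control Optim.* 52 (2014), 687–717.

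[9] V. Debauche, M. Della Rossa, R. M. Jungers. Comparison of path-complete Lyapunov functions via template-dependent lifts. arXiv:2110.13474, 2021.

[10] T. Ando, M.-H. Shih. Simultaneous contractibility. *SIAM J. Matrix Anal. Appl.* 19 (1998), 487–498.

[11] F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant on his 60th Birthday*, Interscience, 1948, 187–204.
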